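# Generic cohomology of Specht modules in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemmer asked whether, in characteristic $p$, the group $H^i(\Sigma_{p^cd},S^{p^c\lambda})$ is independent of $c$ once $c$ exceeds a bound that does not depend on the partition $\lambda$. We prove this for every degree $i$ and every prime $p$. We also prove stabilization for extensions between Specht modules in odd characteristic, and for extensions between induced modules of any reductive group.

## 1. Introduction

Fix a prime $p$ and let $k=\mathbb F_p$. The results extend to any field of characteristic $p$ by base change. For a partition $\lambda$ of $d$, let $S^\lambda$ be the Specht module of the symmetric group $\Sigma_d$, and let $\ell(\lambda)$ be the number of nonzero parts. We write $\Sigma$ when $d$ is clear.

Hemmer posed the following problem [H2, Problem 5.7].

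> Fix $i>0$. Is there a constant $c(i)$ such that $H^i(\Sigma,S^{p^c\lambda})\cong H^i(\Sigma,S^{p^{c+1}\lambda})$ for every partition $\lambda$ and every $c\ge c(i)$?

He also asked about partitions of the form $\kappa+p^c\lambda$ [H2, Problems 5.4 and 5.10].

### Previous results

* Hemmer [H1] proved the case $i=1$ for odd $p$. Donkin and Geranios [DG] later computed $H^1(\Sigma,S^\lambda)$ for all $\lambda$ and odd $p$. We know of no previous solution in any degree $i\ge2$.
* Cohen, Hemmer and Nakano [CHN] proved the analogue for Young modules in all degrees.
* Periodicity under adding a power of $p$ to the first row is due, in various forms, to Harman [Ha], Nagpal–Snowden [NS] and Maliakas–Stergiopoulou [MS]. For several rows, [EMS] treats homomorphisms under hypotheses on the shapes.
* For a reductive group with $p$ greater than the Coxeter number, the induction theorem [ABG, HKS, AR] gives (1.1) below for all $c\ge1$. Through the comparison theorem of [KN], this applies to Specht cohomology for partitions with fewer than $p$ rows, in degrees at most $2p-4$.

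### New results

**Theorem A.** *Let $p$ be any prime, $i\ge0$, and $\kappa$ a partition, possibly empty. There is $c_0=c_0(p,i,\kappa)$ such that, for every partition $\lambda$, the dimension of $H^i(\Sigma,S^{\kappa+p^c\lambda})$ is independent of $c\ge c_0$.*

The case $\kappa=\emptyset$ solves Hemmer's problem.

**Theorem B.** *Let $p$ be odd. Fix $i$, $n$, and partitions $\sigma,\kappa$ of equal size with at most $n$ parts. There is $c_0$ such that, for all partitions $\mu,\lambda$ of equal size with at most $n$ parts and with $\ell(\mu)\ge\ell(\sigma)$, the dimension of*
$$\operatorname{Ext}^i_\Sigma(S^{\sigma+p^c\mu},S^{\kappa+p^c\lambda})$$
*is independent of $c\ge c_0$. The same holds for $p=2$ when $\ell(\mu)=1$.*

Let $G$ be a split connected reductive group over $k$, and let $B=TU$ be a Borel subgroup whose roots are negative. We identify weights with one-dimensional $B$-modules. Write $\nabla(\lambda)$ and $\Delta(\lambda)$ for the induced and Weyl modules.

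**Theorem C.** *Let $p$ be any prime. Fix $i$ and dominant weights $\sigma,\kappa$. There is $c_0$ such that, for all dominant $\mu,\lambda$, the dimension of $\operatorname{Ext}^i_G(\nabla(\sigma+p^c\mu),\nabla(\kappa+p^c\lambda))$ is independent of $c\ge c_0$. Moreover, for $c\ge c_0$,*
$$\operatorname{Ext}^i_G(\nabla(p^c\mu),\nabla(p^c\lambda))\cong H^i(B,p^c(\lambda-\mu)).\tag{1.1}$$

The last theorem identifies the stable value for partitions with few rows.

**Theorem D.** *Let $\lambda$ have $n\le p$ parts, let $B\subset GL_n$, and put $\epsilon_1=(1,0,\dots,0)$. If $i\ge1$ and $c>\lceil\log_p2i\rceil+i/(p-1)$, then*
$$H^i(\Sigma,S^{p^c\lambda})\cong\bigoplus_{a+b=i}H^a(\Sigma_\infty,k)\otimes H^b\big(B,p^c(\lambda-|\lambda|\epsilon_1)\big).$$

We do not make the constants in Theorems A–C explicit. Section 6 shows that the constant in Theorem B must depend on $n$.

### Method

The starting point is the idea of Maliakas and Stergiopoulou [MS]. Adding a large power of $p$ to the corner entry of the matrices that index a Schur algebra, $\xi_\omega\mapsto\xi_{\omega^+}$, identifies entire complexes. In Section 3 we apply this to the chain complexes of the symmetric groups. In Section 4 the resulting periodic family becomes a single complex of coherent sheaves on a flag variety. Multiplying partitions by $p$ then corresponds to Frobenius pushforward, and Section 2 shows that iterated pushforwards stabilize.

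We freely use standard facts from [Jz]: Kempf vanishing, the linkage principle, the theory of good and Weyl filtrations (including closure under tensor products), and the identity $\operatorname{Ext}^*_G(A,\nabla(\lambda))=\operatorname{Ext}^*_B(A,\lambda)$. We also use the following consequence of the cohomology of $\mathbb G_a$ and the Hochschild–Serre spectral sequence.

**(W)** If $U'\subseteq U$ is the unipotent radical of a parabolic subgroup containing $B$, then every weight of $H^s(U',k)$ is a sum of at most $s$ terms $p^e\gamma$, with $e\ge0$ and $\gamma$ a positive root.

## 2. Iterated Frobenius on flag varieties

Let $X=G/P$ with $P\supseteq B$ parabolic, and let $N=\dim X$. Write $C_w$ for the $B$-orbits and $X_w$ for their reduced closures. Put $v\le w$ if $X_v\subseteq X_w$. The minimal index is $o$, so $X_o$ is a point.

A *sheaf* means a $B$-equivariant quasi-coherent sheaf on $X$. Let $D$ be the derived category of bounded-below complexes of sheaves with coherent cohomology. Put $H^j_B(\mathcal F)=H^j(B,R\Gamma(X,\mathcal F))$.

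Let $f$ denote the absolute Frobenius of $X$ and of $B$, and let $B_r$ be the kernel of $f^r$ on $B$. Pullback along Frobenius is an exact functor $F^*$ on sheaves. Its right adjoint is
$$F_*\mathcal F=(f_*\mathcal F)^{B_1},$$
where we identify $B/B_1$ with $B$. Hence $F_*$ preserves injectives.

Put $\Phi=RF_*$. Cohomology of the finite group scheme $B_1$ is computed by the Hochschild complex, so it preserves coherence. Thus $\Phi$ preserves $D$ and each $D^{\ge a}$. For an equivariant line bundle $\mathcal E$ we have $F^*\mathcal E=\mathcal E^{\otimes p}$, so adjunction gives
$$H^j_B(\mathcal F\otimes\mathcal E^{\otimes p^c})\cong H^j_B(\Phi^c\mathcal F\otimes\mathcal E).\tag{2.1}$$

For a locally closed $B$-stable subset $Z$, let $K_Z$ be the derived functor of $\Gamma_Z(X,-)^B$. There is a spectral sequence
$$H^s(B,H^t_Z(X,\mathcal F))\Rightarrow H^{s+t}K_Z(\mathcal F).$$
Since $\Gamma_Z(X,F_*\mathcal F)^B=\Gamma_Z(X,\mathcal F)^B$, we have $K_Z(\Phi\mathcal F)=K_Z(\mathcal F)$.

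Call $\mathcal F\in D$ **null** if $K_{C_w}(\mathcal F)=0$ for all $w$. By the long exact sequences of local cohomology and induction on $w$, this is equivalent to $K_{X_w}(\mathcal F)=0$ for all $w$.

**Lemma 2.1.** *If $\mathcal F$ is null, then for each $a$ we have $\Phi^c\mathcal F\in D^{\ge a}$ for all large $c$.*

*Proof.* The lowest degree in which $\Phi^c\mathcal F$ has cohomology is nondecreasing in $c$. Suppose it is eventually equal to a finite number $b$. For large $c$, the coherent sheaves $\mathcal H_c=\mathcal H^b(\Phi^c\mathcal F)$ are nonzero and satisfy $\mathcal H_{c+1}=F_*\mathcal H_c$.

Their supports decrease, so they are eventually equal to a nonempty closed set $Z$. Let $\mathcal I$ be the ideal of $Z$ with its reduced structure. If $\mathcal I^{p^e}$ kills $\mathcal H_c$, then $\mathcal I$ kills $\mathcal H_{c+e}$. So for large $c$, the sheaf $\mathcal H_c$ lives on the reduced scheme $Z$.

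Choose an orbit $C$ that is open in $Z$. Write $C=B/L$, where $L$ is the stabilizer of the $T$-fixed point. The group $L$ is smooth and connected. The sheaf $\mathcal H_c|_C$ corresponds to a nonzero finite-dimensional $L$-module $E_c$.

Under this correspondence $F^*$ is the Frobenius twist, so $F_*$ takes invariants under the first Frobenius kernel of $L$. Hence $E_c^{L_e}=E_{c+e}\neq0$ for all $e$. Since $L$ is smooth and connected, $E_c^L=\bigcap_eE_c^{L_e}$, which is therefore nonzero. This gives
$$H^bK_C(\mathcal F)=H^bK_C(\Phi^c\mathcal F)=\Gamma_C(X,\mathcal H_c)^B=E_c^L\ne0,$$
a contradiction. ∎

The next lemma uses the weights of local cohomology along Schubert cells, as in Kempf [Ke].

**Lemma 2.2.**

1. *If $\mathcal F$ is coherent, then $K_{C_v}(\mathcal F)$ has finite-dimensional total cohomology.*
2. *$K_{C_v}(\mathcal O_{X_w})$ is $k$, in degree $0$, if $v=w$, and is zero otherwise.*
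3. *For the canonical bundle, $K_{C_v}(\omega_X)$ is $k[-N]$ if $v=o$, and is zero otherwise.*

*Proof.* Define the height of a weight as its pairing with the sum of the positive coroots. Call a $T$-module *admissible* if, for every $h$, its weight spaces of height at most $h$ have finite total dimension.

For a $B$-module $E$, the groups $H^*(B,E)$ are computed by the normalized Hochschild complex with terms $(E\otimes\mathfrak a^{\otimes s})^T$. Here $\mathfrak a$ is the augmentation ideal of $k[U]$. It is admissible and its weights have positive height. Consequently:

* if $E$ is admissible, then $H^*(B,E)$ is finite-dimensional;
* if all weights of $E$ have height at least $0$, then $H^*(B,E)=E^T$, in degree $0$.

The cell $C_v$ is closed in a $T$-stable open affine space $O=\operatorname{Spec}k[y,z]$ of $X$, where it is given by $z=0$. The weights of the coordinates $y_s$ are positive roots, and those of the $z_s$ are negative roots. The module $H^*_{C_v}(X,\mathcal O_X)$ lies in degree $\operatorname{codim}C_v$. It has basis $y^az^{-b}$ with all $a_s\ge0$ and all $b_s\ge1$, so it is admissible.

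(1) On $O$, the sheaf $\mathcal F$ has a finite $T$-equivariant resolution by summands of finitely generated graded free modules. Hence $H^*_{C_v}(X,\mathcal F)$ is admissible, and (1) follows.

(3) The basis vector $y^az^{-b}\,dy\,dz$ has height at least $0$. Equality holds only if there are no coordinates $y_s$, so that $v=o$, and all $b_s=1$. That vector has weight zero. This proves (3).

(2) If $v\not\le w$, the local cohomology vanishes. If $v=w$, it is $k[y]$, whose $B$-cohomology is $k$. Suppose $v<w$. It suffices to show that all weights of $H^*_{(z)}(A)$ have positive height, where $A=\bar k[X_w\cap O]$.

Schubert varieties are strongly $F$-regular [LRT]. That is, for each nonzero $g\in A$ there is $e$ such that the $A$-linear map $A\to f^e_*A$, $1\mapsto g$, is split injective. On local cohomology, the map $\eta\mapsto g\cdot f^e(\eta)$ is then injective.

Some $z_s$ is nonzero in the domain $A$, because $v<w$. Suppose $\eta\neq0$ is a weight vector of height at most $0$, and take $g=z_s^m$. Then $g\cdot f^e(\eta)$ is a nonzero weight vector of height at most $-m$. Since $m$ is arbitrary, this contradicts admissibility. ∎

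**Theorem 2.3.** *Let $\mathcal F\in D$ and $a\in\mathbb Z$. For all large $c$,*
$$\tau^{\le a}\Phi^c\mathcal F\cong\tau^{\le a}\Phi^{c+1}\mathcal F\qquad\text{and}\qquad\tau^{\le a}\Phi^c\omega_X\cong\tau^{\le a}\Phi^c(\mathcal O_{X_o}[-N]).$$

*Proof.* Replacing $\mathcal F$ by $\tau^{\le a}\mathcal F$ if necessary, assume that it has bounded cohomology. Let $\mathcal J$ be an injective resolution of $\mathcal F$. Then
$$\mathsf K:w\longmapsto\Gamma_{X_w}(X,\mathcal J)^B$$
is a complex of representations of the finite poset of orbits. Its total cohomology is finite-dimensional by Lemma 2.2(1).

The category of such representations has finite global dimension. Its indecomposable projectives are the $\mathsf P_v$, where $\mathsf P_v(w)=k$ if $v\le w$ and $\mathsf P_v(w)=0$ otherwise. Choose a quasi-isomorphism $\mathsf P\to\mathsf K$, with $\mathsf P$ a bounded complex of finite sums of the $\mathsf P_v$.

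Replace each $\mathsf P_v$ by $\mathcal O_{X_v}$. For $v\le w$, replace the canonical map $\mathsf P_w\to\mathsf P_v$ by the restriction $\mathcal O_{X_w}\to\mathcal O_{X_v}$. This turns $\mathsf P$ into a bounded complex of sheaves $\mathcal G$. By Lemma 2.2(2), $K_{X_w}(\mathcal O_{X_v})=\mathsf P_v(w)$, and it is spanned by the section $1$ when nonzero. Hence $K_{X_w}(\mathcal G)=\mathsf P(w)$.

The map $\mathsf P\to\mathsf K$ is given by finitely many invariant sections of the terms of $\mathcal J$, each supported on some $X_v$. Choose $e$ so large that each section is killed by the $p^e$-th powers of the functions vanishing on the corresponding $X_v$. The sections then define a chain map $(F^*)^e\mathcal G\to\mathcal J$. By adjunction we obtain
$$\mathcal G\longrightarrow F_*^e\mathcal J=\Phi^e\mathcal F.$$
On $K_{X_w}$ this induces $\mathsf P(w)\to\mathsf K(w)$, so its cone is null.

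The $p$-th power maps $\mathcal O_{X_v}\to F_*\mathcal O_{X_v}$ commute with restrictions and with scalars in $\mathbb F_p$. They therefore define a morphism $\mathcal G\to\Phi\mathcal G$. It sends each section $1$ to $1$, so its cone is also null.

By Lemma 2.1, for large $c$ all arrows in
$$\Phi^c\mathcal F\longleftarrow\Phi^{c-e}\mathcal G\longrightarrow\Phi^{c-e+1}\mathcal G\longrightarrow\Phi^{c+1}\mathcal F$$
become isomorphisms after applying $\tau^{\le a}$. This proves the first assertion. It also shows that $\tau^{\le a}\Phi^c\mathcal F\cong\tau^{\le a}\Phi^c\mathcal G$ for large $c$. For $\mathcal F=\omega_X$, Lemma 2.2(3) lets us take $\mathsf P=\mathsf P_o[-N]$, which proves the second assertion. ∎

Together with (2.1), this gives the following.

**Corollary 2.4.** *Given $\mathcal F\in D$ and $j$, there is $c_0$ such that, for every equivariant line bundle $\mathcal E$, the space $H^j_B(\mathcal F\otimes\mathcal E^{\otimes p^c})$ is independent of $c\ge c_0$ up to isomorphism.*

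**Proof of Theorem C.** Take $X=G/B$, and let $\mathcal L_\nu$ be the line bundle with fibre $\nu$ at $X_o$. For dominant $\alpha,\beta$, Kempf vanishing and Serre duality give
$$\operatorname{Ext}^i_G(\nabla(\alpha),\nabla(\beta))=H^i(B,\nabla(\alpha)^*\otimes\beta)=H_B^{i+N}(\omega_X\otimes\mathcal L_{-\alpha}\otimes\beta).$$
Apply Corollary 2.4 with $\mathcal F=\omega_X\otimes\mathcal L_{-\sigma}\otimes\kappa$ and $\mathcal E=\mathcal L_{-\mu}\otimes\lambda$. When $\sigma=\kappa=0$, Theorem 2.3 and (2.1) allow us to replace $\omega_X$ by $\mathcal O_{X_o}[-N]$ for large $c$, uniformly in $\mathcal E$. This gives (1.1). ∎

## 3. A periodic model for the chains of the symmetric groups

Let $\mathcal P_d$ be the category of strict polynomial functors of degree $d$ [FS]. It has finite global dimension. Its injectives are the summands of sums of the functors $\operatorname{Sym}^\alpha=\bigotimes_s\operatorname{Sym}^{\alpha_s}$ with $|\alpha|=d$.

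Let $\mathbb E_d(Y)=C_*(\Sigma_d,Y^{\otimes d})$ be the bar complex, placed in nonpositive cohomological degrees. Put
$$\mathbb H_{j,d}(Y)=H_j(\Sigma_d,Y^{\otimes d}),\qquad \mathbb H_j=\bigoplus_d\mathbb H_{j,d}.$$
These functors were used for Young modules in [CHN]. Each $\mathbb H_j(Y)$ is a graded module over $\mathbb H_0(Y)=\operatorname{Sym}Y$. Shapiro's lemma and the Künneth formula give
$$\mathbb H_*(Y\oplus Y')=\mathbb H_*(Y)\otimes\mathbb H_*(Y').\tag{3.1}$$

**Lemma 3.1.** *Filter $\mathbb H_j(Y)$ by its submodules generated in degrees at most $m$. The successive quotients are naturally $\operatorname{Sym}Y\otimes A_{j,m}(Y)$, with $A_{j,m}\in\mathcal P_m$. We have $A_{j,m}=0$ for $m>2j$, and for $m>j$ if $p$ is odd. All weights of $A_{j,m}$ are divisible by $p$.*

*Proof.* The map $H_j(\Sigma_{m-1},k)\to H_j(\Sigma_m,k)$ is always injective, and is bijective for $m>2j$, by Nakaoka [N]. For odd $p$ it is bijective for $m>j$; see [KM, Theorem 1.4], applied to a Euclidean space of large dimension. By transfer, it is also bijective if $p\nmid m$.

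Thus $\mathbb H_j(k)$ is a free module over $\operatorname{Sym}k$, with generators in the stated degrees. By (3.1), $\mathbb H_j(Y)$ is free over $\operatorname{Sym}Y$, with generators of the stated degrees and weights. Take $A_{j,m}(Y)$ to be the degree $m$ part of $\mathbb H_j(Y)/Y\mathbb H_j(Y)$. ∎

**Proposition 3.2.** *Let $J\ge1$, $M=2J$, $q=p^r>M$ and $d_0\ge2M$. There are functors $Q^t$, almost all zero and each a finite sum of injectives of degrees at most $M$, and a natural degree-preserving differential $\partial$ on*
$$I^\bullet(Y)=\bigoplus_{d\in d_0+q\mathbb N}I_d^\bullet(Y),\qquad I_d^t(Y)=(\operatorname{Sym}Y\otimes Q^t(Y))_d,$$
*with the following properties.*

1. *$\partial$ commutes with multiplication by $q$-th powers in $\operatorname{Sym}Y$.*
2. *$I_d^\bullet\cong\tau^{\ge-J}\mathbb E_d$ in the derived category of $\mathcal P_d$, for every $d\in d_0+q\mathbb N$.*

*Proof.* For $d\ge2M$, let $\mathcal I_d\subset\mathcal P_d$ be the full subcategory of functors $(\operatorname{Sym}\otimes Q)_d$, where $Q$ is a finite sum of injectives of degrees at most $M$. These functors are injective.

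If $A\in\mathcal P_m$ and $m\le M$, a finite injective resolution of $A$ gives a finite resolution of $\operatorname{Sym}^{d-m}\otimes A$ in $\mathcal I_d$. By Lemma 3.1 and the formation of cones, $\tau^{\ge-J}\mathbb E_d$ is represented by a bounded complex in $\mathcal I_d$.

*Step 1: the correspondence $\xi_\omega\mapsto\xi_{\omega^+}$.* Let $|\alpha|,|\beta|\le M$. The space
$$\operatorname{Hom}(\operatorname{Sym}^{d-|\alpha|}\otimes\operatorname{Sym}^\alpha,\ \operatorname{Sym}^{d-|\beta|}\otimes\operatorname{Sym}^\beta)$$
has the standard basis $\xi_\omega$. Here $\omega$ runs over the nonnegative integer matrices with row sums $(d-|\alpha|,\alpha)$ and column sums $(d-|\beta|,\beta)$. The map $\xi_\omega$ comultiplies along rows and multiplies along columns.

As in [MS], let $\omega^+$ be obtained by adding $q$ to the upper left entry. In degree $d+q$ that entry is always at least $d+q-2M\ge q$. So $\omega\mapsto\omega^+$ is a bijection between the index sets in degrees $d$ and $d+q$.

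For $y\in Y$ the element $y^q$ is primitive in $\operatorname{Sym}Y$, and all other entries of $\omega$ are less than $q$. Therefore
$$\xi_{\omega^+}(y^qu)=y^q\xi_\omega(u),\tag{3.2}$$
where $y^q$ multiplies the first tensor factor.

*Step 2: a functor reversing the correspondence.* For $E\in\mathcal P_{d+q}$, let $E(Z\oplus Y)_q$ be the part of degree $q$ in $Z$. Define functors $\mathcal P_{d+q}\to\mathcal P_d$ by
$$\operatorname{sh}E(Y)=E(kz\oplus Y)_q,\qquad\Pi E(Y)=\operatorname{Hom}_{\mathcal P_q}\big(Z^{(r)},E(Z\oplus Y)_q\big).$$
The Hom is taken in the variable $Z$, and $Z^{(r)}$ is the Frobenius twist. The functor $\operatorname{sh}$ is exact and $\Pi$ is left exact. Evaluation at $z^{(r)}$ gives a map $\Pi\to\operatorname{sh}$.

There is no nonzero map from $Z^{(r)}$ to a tensor product of two functors of positive degree [FS, Theorem 2.13]. Also $\operatorname{Hom}(Z^{(r)},\operatorname{Sym}^qZ)=k$. Hence, for $A\in\mathcal P_m$ with $m\le M$,
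$$\Pi(\operatorname{Sym}^{d+q-m}\otimes A)=\operatorname{Sym}^{d-m}\otimes A,\tag{3.3}$$
and the map to $\operatorname{sh}$ is multiplication by $z^q$. Applying (3.3) to an injective resolution of $A$ shows that $\operatorname{Sym}^{d+q-m}\otimes A$ is $\Pi$-acyclic.

By (3.2), $\Pi\xi_{\omega^+}=\xi_\omega$. Passing to summands, we see that $\Pi:\mathcal I_{d+q}\to\mathcal I_d$ is an equivalence. Moreover, every morphism $\phi$ of $\mathcal I_{d+q}$ satisfies
$$\phi(y^qu)=y^q(\Pi\phi)(u).\tag{3.4}$$

*Step 3: compatibility with the complexes.* Let $I'$ be a bounded complex in $\mathcal I_{d+q}$ representing $\tau^{\ge-J}\mathbb E_{d+q}$. Shapiro's lemma gives $\operatorname{sh}\mathbb E_{d+q}\simeq C_*(\Sigma_q,k)\otimes\mathbb E_d$. The augmentation of $C_*(\Sigma_q,k)$ therefore yields a morphism in the derived category
$$\Pi I'\longrightarrow\operatorname{sh}I'\longrightarrow\tau^{\ge-J}\mathbb E_d.\tag{3.5}$$
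We claim that it is an isomorphism.

The terms of $I'$ are $\Pi$-acyclic, and so are its cohomology objects, by Lemma 3.1. Hence $H^{-j}(\Pi I')=\Pi\mathbb H_{j,d+q}$ for $j\le J$. This object has a filtration with quotients $\operatorname{Sym}^{d-m}\otimes A_{j,m}$.

On cohomology, the second arrow of (3.5) is a component of the projection
$$\mathbb H_j(kz\oplus Y)\longrightarrow k[z]\otimes\mathbb H_j(Y)$$
given by (3.1). This projection is $\operatorname{Sym}(kz\oplus Y)$-linear and is the identity on $\mathbb H_j(Y)$. So it preserves the filtrations by degree of generators. By (3.3), the composite (3.5) induces the identity on each quotient $\operatorname{Sym}^{d-m}\otimes A_{j,m}$. This proves the claim.

*Step 4: construction.* Choose a bounded complex $I_{d_0}$ in $\mathcal I_{d_0}$ satisfying (2). Given $I_d$, define $I_{d+q}$ using the same $Q^t$, and lift the differentials uniquely through $\Pi$. Property (1) follows from (3.4).

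Suppose $I_d$ satisfies (2). By Step 3, $\Pi I'$ and $I_d$ are quasi-isomorphic bounded complexes of injectives, so they are homotopy equivalent. Since $\Pi$ is an equivalence, $I'$ and $I_{d+q}$ are homotopy equivalent. Thus (2) holds by induction. ∎

## 4. Proof of Theorem B

We first record a vanishing bound. The estimate on projective dimension in its proof appears in [RV].

**Lemma 4.1.** *Let $G'=GL_\ell$. Let $A$ be a polynomial $G'$-module of degree $m$, and let $E$ be a finite-dimensional module with a good filtration. Then $\operatorname{Ext}^t_{G'}(\Delta(\alpha),E\otimes A)=0$ for all dominant $\alpha$ and all $t>m-m/\ell$.*

*Proof.* The module $\Delta(\alpha)\otimes E^*$ has a Weyl filtration, so it suffices to treat $\operatorname{Ext}^t_{G'}(\Delta(\nu),A)$. This vanishes unless $\nu$ lies below a weight of $A$, in which case $\nu$ is a partition of $m$. It can then be computed over the Schur algebra [Do]. Since $\nu_1\ge m/\ell$, it suffices to prove the following claim.

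*If $\nu$ has at most $h\le\ell$ parts, then $\Delta(\nu)$ has a resolution of length at most $|\nu|-\nu_1$ by sums of $h$-fold tensor products of divided powers.* These products are projective over the Schur algebra.

Induct on $|\nu|-\nu_1$. The case of one row is clear. Put $\bar\nu=(\nu_2,\nu_3,\dots)$. By Pieri's rule there is a surjection $\Gamma^{\nu_1}\otimes\Delta(\bar\nu)\to\Delta(\nu)$. Its kernel is filtered by modules $\Delta(\eta)$ with $\ell(\eta)\le h$ and $\eta_1>\nu_1$. Apply the induction hypothesis to $\bar\nu$, with $h-1$ factors, and to each $\eta$. The horseshoe lemma and a mapping cone give the claim. ∎

Now assume the hypotheses of Theorem B. We may fix $\ell=\ell(\mu)$ with $1\le\ell\le n$. Either $p$ is odd or $\ell=1$. Put
$$J=\ell(i+1),\qquad M=2J,\qquad q=p^r>M,\qquad d_0=|\sigma|+2q,$$
and take $I^\bullet$ from Proposition 3.2. For $c>r$ put
$$\alpha=\sigma+p^c\mu,\qquad\beta=\kappa+p^c\lambda,\qquad d=|\alpha|=|\beta|.$$
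Then $d\in d_0+q\mathbb N$. The partition $\alpha$ has exactly $\ell$ parts, and $\alpha_\ell\ge M$.

Let $V=k^n$ and $W=k^\ell$. Let $B\subset G=GL(V)$ be the lower triangular subgroup, and let $B'\subset G'=GL(W)$ be the upper triangular subgroup.

**Step 1: passage to $B$-modules.** Tensor powers of the natural module have both good and Weyl filtrations. Together with the kernel intersection theorem [Ja, 17.18], this gives
$$R\operatorname{Hom}_B(V^{\otimes d},\beta)=S^\beta,\qquad R\operatorname{Hom}_{G'}(\Delta(\alpha),W^{\otimes d})=S^\alpha.\tag{4.1}$$

For a complex $E$ in $\mathcal P_d$ put $\Theta(E)=R\operatorname{Hom}_{G'}(\Delta(\alpha),E(V\otimes W))$. We compute this with a finite projective resolution of $\Delta(\alpha)$ over the Schur algebra. It is a complex of $G$-modules.

By (4.1), $\Theta(\mathbb E_d)\simeq C_*(\Sigma_d,V^{\otimes d}\otimes S^\alpha)$. The terms of this bar complex are finite sums of copies of $V^{\otimes d}$. Applying (4.1) again gives
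$$\operatorname{Ext}^i_{\Sigma_d}(S^\alpha,S^\beta)\cong\operatorname{Ext}^i_B(\Theta(\mathbb E_d),\beta).$$

**Step 2: truncation.** By Lemmas 3.1 and 4.1, $\Theta(\mathbb H_{j,d})$ has cohomology only in degrees at most $j-j/\ell$. For odd $p$ this uses $m\le j$. For $\ell=1$ it holds because $m-m/\ell=0$.

Hence $\Theta(\tau^{<-J}\mathbb E_d)$ has cohomology only in degrees less than $-J/\ell=-i-1$. It contributes nothing to $\operatorname{Ext}_B^s(-,\beta)$ for $s\le i$, so we may replace $\mathbb E_d$ by $I_d^\bullet$. The terms $I_d^t(V\otimes W)$ have good filtrations as $G'$-modules. Therefore
$$\operatorname{Ext}^i_{\Sigma_d}(S^\alpha,S^\beta)\cong\operatorname{Ext}^i_B\big(\operatorname{Hom}_{B'}(\alpha,I_d^\bullet(V\otimes W)),\,\beta\big).\tag{4.2}$$

**Step 3: passage to sheaves.** Let $\Omega\subset\operatorname{Spec}\operatorname{Sym}(V\otimes W)$ be the open set of matrices of rank $\ell$. Then $\pi:\Omega\to X=\Omega/B'$ is a principal $B'$-bundle over a partial flag variety of $G$. Abbreviate $Q^t(V\otimes W)$ to $Q^t$. For $\nu\in\mathbb Z^\ell$ define $G$-equivariant vector bundles
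$$\mathcal L_\nu=\mathcal Hom_{B'}(\nu,\pi_*\mathcal O_\Omega),\qquad\mathcal M^t_\nu=\mathcal Hom_{B'}(\nu,\pi_*\mathcal O_\Omega\otimes Q^t).$$
The $\mathcal L_\nu$ are the usual line bundles.

We claim that restriction to $\Omega$ induces an isomorphism
$$\operatorname{Hom}_{B'}(\alpha,I^t_d(V\otimes W))\xrightarrow{\ \sim\ }R\Gamma(X,\mathcal M^t_\alpha).\tag{4.3}$$
This map is obtained by applying $R\operatorname{Hom}_{G'}(\Delta(\alpha)\otimes(Q^t)^*,-)$ to
$$\operatorname{Sym}(V\otimes W)\longrightarrow R\Gamma(\Omega,\mathcal O_\Omega).$$
The module $\Delta(\alpha)\otimes(Q^t)^*$ has a Weyl filtration. Its weights have nonnegative entries, since $\alpha_\ell\ge M$. So it suffices to treat $\Delta(\nu)$ for a partition $\nu$, that is, the map
$$R\operatorname{Hom}_{G'}(\Delta(\nu),\operatorname{Sym}(V\otimes W))\longrightarrow R\Gamma(X,\mathcal L_\nu).$$
By the Cauchy filtration and Kempf vanishing, both sides lie in degree $0$ and have the dimension of the $G$-module $\nabla(\nu)$. The map is injective because $\Omega$ is dense. This proves (4.3).

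Suppose $|\nu|\equiv d_0\pmod q$. Locally on $X$, a section of $\mathcal M^t_\nu$ is a fraction $u/g^{q}$. Here $g$ is a homogeneous $B'$-semi-invariant polynomial, which may be taken of arbitrarily large degree. The numerator has degree $|\nu|+q\deg g$, so we may assume $u\in I^t(V\otimes W)$. Put
$$\partial(u/g^q)=\partial(u)/g^q.$$
By Proposition 3.2(1), this is a well-defined $G$-equivariant differential that commutes with $q$-th powers.

It follows that $\mathcal N_\nu=f^r_*\mathcal M^\bullet_\nu$ is a bounded complex of vector bundles with $\mathcal O_X$-linear differentials. It is equivariant for the *twisted action*, in which $G$ acts on $X$ through $f^r:G\to G$.

We regard ordinary equivariant sheaves as equivariant for the twisted action by inflation along $f^r$. By the projection formula, the map $u\otimes g\mapsto g^qu$ is an equivariant isomorphism of complexes
$$\mathcal N_\sigma\otimes\mathcal L_\nu\cong\mathcal N_{\sigma+q\nu}.$$
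Combining this with (4.2) and (4.3) gives
$$\operatorname{Ext}^i_{\Sigma_d}(S^\alpha,S^\beta)\cong\operatorname{Ext}^i_B\big(R\Gamma(X,\mathcal N_\sigma\otimes\mathcal L_{p^{c-r}\mu}),\ \kappa+p^c\lambda\big).\tag{4.4}$$

**Step 4: duality.** Let $N=\dim X$, and let $\mathcal E=\mathcal L_{-\mu}\otimes\lambda$, an ordinary $B$-equivariant line bundle. Inflation turns the character $p^{c-r}\lambda$ into $p^c\lambda$. By Serre duality, (4.4) is therefore the equivariant cohomology in degree $i+N$, for the twisted action of $B$, of
$$(\mathcal N_\sigma^\vee\otimes\omega_X\otimes\kappa)\otimes\mathcal E^{\otimes p^{c-r}}.$$
Here $\omega_X$ and $\mathcal E$ are inflated, while $\kappa$ is not.

Under the twisted action, $B_r$ acts trivially on $X$ and on $\mathcal E$. Let $\mathcal F$ be the complex of derived $B_r$-invariants of $\mathcal N_\sigma^\vee\otimes\omega_X\otimes\kappa$. It is bounded below, has coherent cohomology, and is equivariant for $B/B_r\cong B$. So $\mathcal F\in D$. The adjunction between inflation and invariants gives
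$$\operatorname{Ext}^i_\Sigma(S^{\sigma+p^c\mu},S^{\kappa+p^c\lambda})\cong H_B^{i+N}(\mathcal F\otimes\mathcal E^{\otimes p^{c-r}}).$$
The complex $\mathcal F$ depends only on $p,i,n,\ell,\sigma,\kappa$. Corollary 2.4 now proves Theorem B. ∎

## 5. Proof of Theorem A

It remains to remove the dependence on the number of rows. The following lemma is a higher-degree analogue of Weber's vanishing criterion for $H^1$ (see [DG, §9]).

**Lemma 5.1.** *Suppose a partition $\beta$ of $d$ has $b$ disjoint pairs of consecutive rows whose lengths are positive and divisible by $p$. Then $H^i(\Sigma_d,S^\beta)=0$ whenever $2i<b$.*

*Proof.* Take $V=k^{\ell(\beta)}$. By (4.1),
$$H^*(\Sigma_d,S^\beta)=H^*(B\times\Sigma_d,(V^*)^{\otimes d}\otimes\beta).$$
Let $L$ be the Levi subgroup with a $GL_2$ block at each of the $b$ pairs and $GL_1$ blocks elsewhere. Write $B=B_L\ltimes U'$.

The coefficient module has a $B\times\Sigma_d$-stable filtration with $U'$ acting trivially on the quotients. The associated graded module is the original module restricted to $B_L\times\Sigma_d$. Suppose $H^i(\Sigma_d,S^\beta)\ne0$. The Hochschild–Serre spectral sequence then gives $s+t=i$ and a weight $\gamma$ of $H^s(U',k)$ such that
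$$H^t(B_L\times\Sigma_d,(V^*)^{\otimes d}\otimes(\beta+\gamma))\ne0.$$
By Shapiro's lemma and the Künneth formula, this cohomology is a graded tensor product of the corresponding cohomologies for the blocks of $L$.

By (W), $\gamma$ has at most $2s$ nonzero coordinates. So at least $b-2s$ of the tensor factors have the form $H^*(\Sigma,S^{(x,y)})$ with $y>0$ and $p\mid x$. Each of these vanishes in degree $0$, since nonzero invariants require $x\equiv-1\pmod p$ [Ja, 24.4]. Thus $t\ge b-2s$, and $b\le2s+t\le2i$. ∎

**Proof of Theorem A.** Put $n=\ell(\kappa)+4i+1$. If $\ell(\lambda)>n$, then Lemma 5.1 gives $H^i(\Sigma,S^{\kappa+p^c\lambda})=0$ for every $c\ge1$. If $1\le\ell(\lambda)\le n$, apply Theorem B with $\sigma=(|\kappa|)$ and $\mu=(|\lambda|)$. This is allowed for every prime because $\ell(\mu)=1$, and $S^{\sigma+p^c\mu}$ is the trivial module. The resulting constant depends only on $p$, $i$ and $\kappa$. ∎

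## 6. Stable values and dependence on the rank

**Proof of Theorem D.** Put $\beta=p^c\lambda$, $d=|\beta|$ and $V=k^n$. Let $V'$ be the kernel of the $B$-module surjection $V\to\epsilon_1$. By (4.1), $H^i(\Sigma_d,S^\beta)=\operatorname{Ext}^i_B(\mathbb E_d(V),\beta)$. Consider the surjection
$$\mathbb E_d(V)\longrightarrow\mathbb E_d(V/V')=C_*(\Sigma_d,k)\otimes d\epsilon_1.$$
Since $d>2i$, Nakaoka's theorem identifies $\operatorname{Ext}^i_B(\mathbb E_d(V/V'),\beta)$ with the right side of Theorem D.

The surjection splits as a map of complexes of vector spaces. By Lemma 3.1, the $j$-th homology of its kernel is filtered by modules of two types:

* (a) $(V'\cdot\operatorname{Sym}^{d-m-1}V)\otimes\chi$;
* (b) the characters $(d-m)\epsilon_1+\chi$ with $\chi_1<m$.

In both cases $\chi\in p\mathbb N^n$ and $m=|\chi|\le2j$. It suffices to show that $\operatorname{Ext}^s_B(-,\beta)$ vanishes on these modules for $s,j\le i$.

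For (a), use the Koszul resolution with terms $\Lambda^tV'\otimes\operatorname{Sym}^{d-m-t}V\otimes\chi$, where $1\le t\le n-1$. This reduces us to groups $\operatorname{Ext}_B^*(\operatorname{Sym}^{d-m-t}V,\psi)$ with $p\mid\psi_1$. By linkage, such a group vanishes unless the multisets
$$\{\psi_1-1,\dots,\psi_n-n\}\quad\text{and}\quad\{-t-1,-2,\dots,-n\}$$
agree modulo $p$. The first contains $-1$. The second does not, since $n\le p$.

For (b), nonvanishing would make $(d-m)\epsilon_1+\chi-\beta$ a weight of $H^s(U,k)$. By (W), its first coordinate would be a sum of at most $i$ powers of $p$, so its base $p$ digit sum would be at most $i$. Put $g=\lceil\log_p2i\rceil$. That coordinate is congruent to $-(m-\chi_1)$ modulo $p^c$, and $0<m-\chi_1\le p^g$. Its digits in positions $g,\dots,c-1$ therefore all equal $p-1$. This is impossible because $(p-1)(c-g)>i$. ∎

**Example.** If $\lambda$ has two rows, then $U=\mathbb G_a$. Let $h_i$ be the stable dimension of $H^i(\Sigma,S^{p^c\lambda})$. Theorem D and the known cohomology of $\mathbb G_a$ give, for every prime $p$,
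$$\sum_ih_it^i=\Big(\sum_a\dim H^a(\Sigma_\infty,k)\,t^a\Big)\cdot[u^{\lambda_2}]\prod_{e\in\mathbb Z}\frac{1+tu^{p^e}}{1-t^2u^{p^e}},$$
where $[u^{\lambda_2}]$ extracts the coefficient of $u^{\lambda_2}$.

**The constant in Theorem B must depend on $n$.** Let $p$ be odd. By Carter and Lusztig [CL], $\operatorname{Hom}_\Sigma(S^\alpha,S^\beta)\cong\operatorname{Hom}_{GL_n}(\nabla(\alpha),\nabla(\beta))$ for partitions $\alpha,\beta$ of equal size with at most $n$ parts. So (1.1) shows that
$$\operatorname{Hom}_\Sigma(S^{p^c\mu},S^{p^c\lambda})=0\qquad\text{for }\mu\ne\lambda\text{ and }c\ge c_0(p,n).$$

On the other hand, suppose $\beta$ is obtained from $\alpha$ by moving $m$ nodes from row $1$ to row $n$. The Carter–Payne theorem [CP] gives a nonzero homomorphism if $\alpha_1-\alpha_n+n-1-m$ is divisible by a power of $p$ greater than $m$. Take
$$n=p^a+1,\qquad\mu=(p,1^{n-2}),\qquad\lambda=(p-1,1^{n-1}).$$
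For $\alpha=p^a\mu$ and $\beta=p^a\lambda$ we have $m=p^a$, and the quantity above equals $p^{a+1}$. The Hom space is thus nonzero at $c=a$ and zero for all large $c$. Since $a$ is arbitrary, the uniformity in the number of rows given by Theorem A fails for pairs of Specht modules, already in degree $0$.
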